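\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\pfclaim}{\par\smallskip\noindent{\bf Proof of claim:} }
\newcommand{\eoc}{\hfill$\blacksquare$\par\medskip}

\title{The almost periodic solutions of accretive evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

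\begin{abstract}
We use approximate asymptotic centers to show that the equation $u'+Au\ni f$, where $A$ is an $m$-accretive operator in a uniformly convex Banach space and $f$ is almost periodic, has an almost periodic solution as soon as it has a bounded one. No compactness, strict accretivity or regularity is assumed. The proof rests on a modulus of uniqueness, which turns the upper semicontinuity of a fibrewise limit superior into the norm continuity of its minimizer. We then show that the other solutions need not be asymptotically almost periodic, already for a maximal monotone operator in $\R^3$ and a smooth forcing term. This answers in the negative, and in the least possible dimension, a question of Haraux dating from 1977. The existence theorem is further used to extend the weak convergence theorem of Baillon and Haraux to almost periodic forcing, and to obtain almost periodic solutions of wave equations with degenerate damping.
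\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space, $A\subseteq X\times X$ an $m$-accretive operator and $f:\R\to X$ a function which is almost periodic in the sense of Bohr. We consider the equation
\begin{equation}\label{eq}
u'(t)+Au(t)\ni f(t).
\end{equation}
The distance between two solutions does not increase with time, so either all solutions are bounded on $[0,\infty)$ or none is.

The case of periodic $f$ is classical. If $X$ is uniformly convex, a bounded solution yields a periodic one, because the period map is nonexpansive and hence has a fixed point; the idea goes back to Browder \cite{Bro65} in 1965. Moreover, every solution with precompact range is then asymptotically almost periodic \cite{Har83}. For almost periodic $f$ there is no period map, and each of these two facts becomes a question:
\begin{itemize}
\item Does the existence of a bounded solution imply that of an almost periodic one?
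\item Is every solution with precompact range asymptotically almost periodic?
\end{itemize}

For $A=0$, the first question asks whether a bounded primitive of an almost periodic function is almost periodic. Amerio proved this in uniformly convex spaces and disproved it in $c_0$ (see \cite{AmePro71}), and Kadets \cite{Kad69} showed that $c_0$ is the only obstruction. For nonlinear $A$, the existence theorems known to us require more than boundedness. Those of Zhikov (see \cite{LevZhi82}), Dafermos \cite{Daf77} and Ishii \cite{Ish82} start from a precompact trajectory, while others use some form of uniform monotonicity (see \cite{Bir72,Har81}). Precompactness is a serious restriction. For wave equations with Lipschitz monotone damping, whether it follows from boundedness is itself listed as an open problem in \cite{Har15}.

We show in Theorem~\ref{thm-ap} that boundedness suffices, for every $m$-accretive operator in every uniformly convex space. To our knowledge, this is new even for maximal monotone operators in Hilbert space.

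The idea of the proof comes from the work of Kohlenbach and Sipo\c s \cite{KohSip} on Reich's theorem for sunny nonexpansive retractions. Following Morales \cite{Mor90}, they consider the function $F(z)=\limsup_n\|x_n-z\|^2$, whose minimizer is the asymptotic center of Edelstein \cite{Ede72}. They avoid the compactness argument that produces a minimizer by working with $\eps$-infima of $F$, which a modulus of uniqueness forces to be close to each other. Their purpose is to extract a rate of metastability. We use the same device for a qualitative purpose. We attach a function $F_\omega$ of this kind to each point $\omega$ of the hull of $f$, by taking the limit superior only over those times at which the translate of $f$ is near $\omega$. The minimizer of $F_\omega$ turns out to be an $\eps$-infimum of all nearby functions $F_{\omega'}$. Since the modulus of uniqueness does not depend on $\omega$, the minimizer is norm continuous in $\omega$, and this is the required almost periodicity.

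Minimax selections have a long history in this subject, beginning with Favard and Amerio (see \cite{AmePro71,LevZhi82}). The closest result that we know is due to Coronel, Navas and Ponce \cite{CorNavPon13}, who obtain continuous invariant sections for bounded cocycles of {\em isometries} over a minimal system, using Chebyshev centers among other tools.

The second question was raised by Haraux in 1977, for maximal monotone operators in Hilbert space. The answer is positive if $A$ is linear or a subdifferential, and Haraux \cite{Har87} proved that it is always positive in dimension at most two. In his list of problems \cite{Har15} he records the question as open even in $\R^3$. We show in Theorem~\ref{thm-counter} that the answer is negative in $\R^3$, and therefore in every Hilbert space of dimension at least three. Thus the conclusion of Theorem~\ref{thm-ap} cannot be strengthened to a statement about all solutions. The example is geometric and does not use asymptotic centers. A rigid disc of solutions is moved through thin layers in which its normal describes a small loop, so that it comes out slightly rotated. These rotations are then scheduled so as to accumulate without recurrence.

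Section~\ref{sec:prelim} collects the facts we need on uniform convexity, minimal flows and evolution equations. Section~\ref{sec:exist} proves the existence theorem, in the general setting of nonexpansive cocycles, and Section~\ref{sec:counter} constructs the counterexample. Section~\ref{sec:apps} gives two applications of the existence theorem, to subdifferentials and to damped wave equations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Uniformly convex spaces}

The qualitative form of the next inequality is due to Z\u alinescu \cite{Zal83} (see also \cite{Xu91}). A formula for $\psi_b$ in terms of a modulus of convexity is given in \cite[Proposition 2.4]{KohSip}.

\begin{proposition}\label{psi}
Let $X$ be uniformly convex, $b\geq1$ and $\eps\in(0,2]$. There is a $\psi_b(\eps)>0$ such that for all $x,y\in X$ with $\|x\|\leq b$, $\|y\|\leq b$ and $\|x-y\|\geq\eps$,
$$\left\|\frac{x+y}2\right\|^2+\psi_b(\eps)\leq\frac12\|x\|^2+\frac12\|y\|^2.$$
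\end{proposition}

\subsection{Minimal flows and almost periodic functions}

A continuous flow $(\omega,t)\mapsto\omega\cdot t$ on a compact metric space $\Omega$ is {\bf minimal} if $\Omega$ has no closed invariant subsets other than $\emptyset$ and $\Omega$. The forward and backward limit sets of an orbit are nonempty, closed and invariant. Hence, in a minimal flow, every forward and every backward half-orbit is dense.

A bounded continuous function $f:\R\to X$ is {\bf almost periodic} if its translates $f\cdot t:=f(t+\cdot)$ form a precompact set in the supremum norm. The closure of this set is the {\bf hull} $\mathcal H(f)$, on which translation is a minimal flow of isometries. Uniform limits of continuous periodic functions are almost periodic. A continuous function $u:[0,\infty)\to X$ is {\bf asymptotically almost periodic} if $\|u(t)-v(t)\|\to0$ as $t\to\infty$ for some almost periodic $v$. In this case the translates $u(t+\cdot)$, $t\geq0$, are precompact in the supremum norm on $[0,\infty)$.

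\subsection{Evolution equations}

An operator $A\subseteq X\times X$ is {\bf $m$-accretive} if for every $\lambda>0$ the resolvent $J_\lambda:=(I+\lambda A)^{-1}$ is a nonexpansive map defined on all of $X$. In a Hilbert space these are exactly the maximal monotone operators.

By a solution we mean a mild solution (see \cite[Chapter 4]{Bar10}). For every $x\in\overline{D(A)}$ and every continuous forcing term there is a unique solution on $[0,\infty)$ starting at $x$. It takes its values in $\overline{D(A)}$. A locally Lipschitz function that is differentiable and satisfies the inclusion almost everywhere is a solution. If $u$ and $v$ are solutions with forcing terms $f$ and $g$, then for $s\leq t$
\begin{equation}\label{contr}
\|u(t)-v(t)\|\leq\|u(s)-v(s)\|+\int_s^t\|f(r)-g(r)\|\,dr.
\end{equation}
A solution on $\R$ is a function whose restriction to each half-line $[s,\infty)$ is a solution.

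If $X$ is uniformly convex, then $\overline{D(A)}$ is convex. Indeed, let $z$ lie on the segment between $x,y\in\overline{D(A)}$. As $\lambda\to0$ we have $J_\lambda x\to x$ and $J_\lambda y\to y$, while $\|J_\lambda z-J_\lambda x\|\leq\|z-x\|$ and $\|J_\lambda z-J_\lambda y\|\leq\|z-y\|$. Uniform convexity then gives $J_\lambda z\to z$.

\begin{definition}
Let $\Omega$ carry a flow and let $C\subseteq X$. A {\bf nonexpansive cocycle} on $C$ is a family of nonexpansive maps $U(t,\omega):C\to C$, for $t\geq0$ and $\omega\in\Omega$, such that:
\begin{enumerate}[(i)]
\item $U(0,\omega)$ is the identity and $U(t+s,\omega)=U(t,\omega\cdot s)\circ U(s,\omega)$;
\item for all $t\geq0$ and $z\in C$, the map $\omega\mapsto U(t,\omega)z$ is continuous.
\end{enumerate}
\end{definition}

\section{The existence proof using $\eps$-infima}\label{sec:exist}

\begin{theorem}\label{thm-section}
Let $C$ be a nonempty closed convex subset of a uniformly convex Banach space, and let $U$ be a nonexpansive cocycle on $C$ over a minimal flow on a compact metric space $\Omega$. Suppose that for some $\omega_0\in\Omega$ and $x_0\in C$ the trajectory $u(t):=U(t,\omega_0)x_0$, $t\geq0$, is bounded. Then there is a norm continuous map $c:\Omega\to C$ such that for all $\omega\in\Omega$ and $t\geq0$,
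$$U(t,\omega)c(\omega)=c(\omega\cdot t).$$
\end{theorem}

\begin{proof}
For $\omega\in\Omega$ and $z\in C$ put
$$F_\omega(z):=\inf_{V,\,T}\ \sup\left\{\|u(t)-z\|^2\mid t\geq T,\ \omega_0\cdot t\in V\right\},\qquad r(\omega):=\inf_{z\in C}F_\omega(z),$$
where $V$ ranges over the open neighbourhoods of $\omega$ and $T$ over $[0,\infty)$. By minimality, the sets of times which occur here are nonempty. They form a filter base, and $F_\omega(z)$ is the limit superior of $\|u(t)-z\|^2$ along it. In particular, $\sqrt{F_\omega}$ is $1$-Lipschitz. We call $z\in C$ a {\bf $\delta$-infimum} of $F_\omega$ if $F_\omega(z)\leq r(\omega)+\delta$.

Let $d$ be the diameter of the range of $u$. Put $b:=2d+2$ and, for $\eps\in(0,2]$,
$$\mu(\eps):=\min\left(1,\tfrac12\psi_b(\eps)\right).$$
The first claim says that $\mu$ is a modulus of uniqueness for all the functions $F_\omega$ at once.

\claim{1} For every $\omega$, any two $\mu(\eps)$-infima $y$ and $z$ of $F_\omega$ satisfy $\|y-z\|\leq\eps$.
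\pfclaim
Since $r(\omega)\leq F_\omega(x_0)\leq d^2$, we have $F_\omega(y)\leq d^2+1$. Hence $\|u(t)-y\|^2\leq d^2+2$ for some $t$, and so $\|u(t)-y\|\leq b$ for all $t$. The same holds for $z$. If $\|y-z\|>\eps$, then by Proposition~\ref{psi}, for all $t$,
$$\left\|u(t)-\frac{y+z}2\right\|^2+\psi_b(\eps)\leq\frac12\|u(t)-y\|^2+\frac12\|u(t)-z\|^2.$$
Taking the limit superior and using $\frac{y+z}2\in C$, we get $r(\omega)+\psi_b(\eps)\leq r(\omega)+\mu(\eps)$, which is false.
\eoc

It follows that minimizing sequences for $F_\omega$ are Cauchy. Thus $F_\omega$ has a unique minimizer in $C$, which we denote by $c(\omega)$.

\claim{2} For every $z\in C$, the function $\omega\mapsto F_\omega(z)$ is upper semicontinuous. So is $r$.
\pfclaim
Given $\omega$ and $\delta>0$, choose $V$ and $T$ for which the supremum in the definition is at most $F_\omega(z)+\delta$. The same pair is admissible for every $\omega'\in V$, so $F_{\omega'}(z)\leq F_\omega(z)+\delta$ on $V$. Finally, $r$ is an infimum of upper semicontinuous functions.
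\eoc

\claim{3} For all $\omega\in\Omega$, $z\in C$ and $s\geq0$, we have $F_{\omega\cdot s}(U(s,\omega)z)\leq F_\omega(z)$.
\pfclaim
Let $\delta>0$. Choose $V$ and $T$ such that $\|u(t)-z\|\leq\sqrt{F_\omega(z)}+\delta$ whenever $t\geq T$ and $\omega_0\cdot t\in V$. After shrinking $V$, we also have $\|U(s,\omega')z-U(s,\omega)z\|\leq\delta$ for all $\omega'\in V$.

The set $V\cdot s$ is an open neighbourhood of $\omega\cdot s$. Let $t\geq T+s$ be such that $\omega_0\cdot t\in V\cdot s$. Then $\omega':=\omega_0\cdot(t-s)\in V$ and $u(t)=U(s,\omega')u(t-s)$, so
$$\|u(t)-U(s,\omega)z\|\leq\|u(t-s)-z\|+\|U(s,\omega')z-U(s,\omega)z\|\leq\sqrt{F_\omega(z)}+2\delta.$$
As $\delta$ was arbitrary, the claim follows.
\eoc

\claim{4} The function $r$ is constant.
\pfclaim
By Claim 3, $r(\omega\cdot s)\leq r(\omega)$ for all $\omega$ and $s\geq0$. Fix $\omega_1\in\Omega$. The set $\{\omega\mid r(\omega)\geq r(\omega_1)\}$ then contains the backward half-orbit of $\omega_1$, and it is closed by Claim 2. By minimality it is all of $\Omega$. Since $\omega_1$ was arbitrary, $r$ is constant.
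\eoc

By Claims 3 and 4, $U(s,\omega)c(\omega)$ minimizes $F_{\omega\cdot s}$, and therefore it equals $c(\omega\cdot s)$.

It remains to prove continuity. Let $\omega\in\Omega$ and $\eps\in(0,2]$. By Claims 2 and 4, for all $\omega'$ in some neighbourhood of $\omega$,
$$F_{\omega'}(c(\omega))\leq F_\omega(c(\omega))+\mu(\eps)=r(\omega')+\mu(\eps).$$
Thus $c(\omega)$ is a $\mu(\eps)$-infimum of $F_{\omega'}$. So is $c(\omega')$, and Claim 1 gives $\|c(\omega')-c(\omega)\|\leq\eps$.
\end{proof}

\begin{theorem}\label{thm-ap}
Let $X$ be a uniformly convex Banach space, $A\subseteq X\times X$ be $m$-accretive and $f:\R\to X$ be almost periodic. If \eqref{eq} has a solution which is bounded on $[0,\infty)$, then it has an almost periodic solution on $\R$.

More precisely, there is a continuous map $c:\mathcal H(f)\to\overline{D(A)}$ such that, for every $g\in\mathcal H(f)$, the function $t\mapsto c(g\cdot t)$ is an almost periodic solution with forcing term $g$.
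\end{theorem}

\begin{proof}
Put $\Omega:=\mathcal H(f)$ and $C:=\overline{D(A)}$. Let $U(t,g)x$ be the value at time $t$ of the solution with forcing term $g$ and initial value $x$. By uniqueness and \eqref{contr}, this is a nonexpansive cocycle. Theorem~\ref{thm-section} provides $c$, and the invariance of $c$ says that $t\mapsto c(g\cdot t)$ is a solution on $\R$.

The map $c$ is uniformly continuous and the flow is isometric. Hence the map sending $g$ to this solution is continuous from $\Omega$ to the bounded continuous functions with the supremum norm. Its image is compact and translation invariant, so it consists of almost periodic functions.
\end{proof}

\begin{remark}\rm
Some hypothesis on $X$ is necessary, as Amerio's example shows. In $c_0$, take $A=0$ and $f(t)=(n^{-1}\cos(t/n))_{n\geq1}$. The solutions are $x+(\sin(t/n))_{n\geq1}$. They are bounded, but their ranges are not precompact.
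\end{remark}

\section{The counterexample in dimension three}\label{sec:counter}

\begin{theorem}\label{thm-counter}
There are a maximal monotone operator $A$ in $\R^3$ and an almost periodic function $f\in C^\infty(\R;\R^3)$ such that all solutions of \eqref{eq} are bounded on $[0,\infty)$, but one of them is not asymptotically almost periodic.
\end{theorem}

We write points of $\R^3$ as $z=(w,h)$, with $w\in\R^2$ and {\bf height} $h\in\R$. We denote by $e_1,e_2,e_3$ the standard basis and by $R_\theta$ the rotation of $\R^2$ through the angle $\theta$. Let $B$ and $D$ be the closed discs in $\R^2$ centered at $0$ of radii $10$ and $2$, respectively, and put $D':=D-8e_1$. Then $D$ and $D'$ are disjoint subsets of $B$.

Our operator will be a perturbation of the monotone map
$$A_0(w,h):=he_3,$$
whose flow moves horizontal discs rigidly. We perturb it in thin layers of the column $D\times\R$, and we leave it unchanged in the column $D'\times\R$.

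\subsection{Rotating a disc}

\begin{lemma}\label{layer}
Let $\delta>0$, $J:=(2\delta,3\delta)$ and $\eps\in(0,1]$. There are a smooth map $\widetilde A:B\times\R\to\R^3$, an angle $\theta\in(0,\eps)$ and a vector $\zeta\in\R^2$ with $|\zeta|<\eps$ such that:
\begin{enumerate}[(i)]
\item $\widetilde A$ is monotone on $B\times\R$, and it equals $A_0$ at all points of height outside $J$;
\item $\langle\widetilde Az-A_0y,z-y\rangle\geq0$ for all $z\in D\times J$ and $y\in D'\times\R$;
\item if $|w|\leq1$, then the solution of $\dot z+\widetilde Az=4\delta e_3$ with $z(0)=(w,2\delta)$ lies in $D\times J$ for $0<t<\log2$, and $z(\log2)=(\zeta+R_\theta w,3\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a nonzero smooth function $\varrho$ with compact support in $J$. For $s\in\R$ put
$$\beta(s):=\varrho(s)^2,\qquad\lambda(s):=\frac s\delta-2,\qquad\gamma(s):=\beta(s)\,(1,\lambda(s)),\qquad\tau(s):=\eta\gamma(s),$$
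where $\eta>0$ will be taken sufficiently small. The constants implied by $O(\cdot)$ may depend on $\delta$ and $\varrho$, but not on $\eta$ or on the points considered. We have $0<\lambda<1$ on $J$ and, since $\beta'=2\varrho\varrho'$,
\begin{equation}\label{sqrt}
|\tau(s)|+|\tau'(s)|=O\big(\eta\sqrt{\beta(s)}\big).
\end{equation}

For small $\eta$ and every $w\in B$, the map $s\mapsto s+\tau(s)\cdot w$ has derivative at least $1/2$ and is the identity outside $J$. Hence the equation
$$h=S+\tau(S)\cdot w$$
defines a smooth function $S=S(z)$ on $B\times\R$. We have $S\in J$ if $h\in J$, and $S=h$ otherwise.

The level set $\{S=s\}$ lies in the plane $\langle z,n(s)\rangle=d(s)$, where
$$n:=\frac{(-\tau,1)}{\sqrt{1+|\tau|^2}},\qquad d(s):=\frac{s}{\sqrt{1+|\tau(s)|^2}}.$$
Put $G(z,s):=d'(s)-\langle z,n'(s)\rangle$. Differentiating the two equations satisfied by $S$, we find
$$\nabla S=\frac{n(S)}{G(z,S)}=\frac{(-\tau(S),1)}{1+\tau'(S)\cdot w}.$$
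Now put $\kappa(s):=4\delta-s$ and
$$V(z):=\kappa(S)\frac{\nabla S}{|\nabla S|^2}=\kappa(S)\,G(z,S)\,n(S),\qquad\widetilde Az:=4\delta e_3-V(z).$$
Equivalently,
\begin{equation}\label{explicit}
V(z)=P\,(-\tau(S),1),\qquad\text{where}\quad P:=\kappa(S)\,\frac{1+\tau'(S)\cdot w}{1+|\tau(S)|^2}.
\end{equation}

\medskip\noindent(i) If $h\notin J$, then \eqref{explicit} gives $V(z)=(4\delta-h)e_3$, so $\widetilde Az=A_0z$. The gradient of $z\mapsto\kappa(S)G(z,S)$ is $-\kappa n'+\partial_s(\kappa G)\,n/G$, with all functions evaluated at $s=S(z)$. Therefore the Jacobian matrix of $V$ is
$$DV=\kappa\,\big(n'n^T-n\,n'^T\big)+\frac{\partial_s(\kappa G)}{G}\,nn^T.$$
The first term is skew-symmetric. On $B\times J$ we have $G=1+O(\eta)$ and $\partial_s(\kappa G)=-1+O(\eta)$, and elsewhere these quantities are equal to $1$ and $-1$. So, for small $\eta$, the symmetric part of $D\widetilde A=-DV$ is positive semidefinite throughout the convex set $B\times\R$. Hence $\widetilde A$ is monotone there.

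\medskip\noindent(ii) Let $z=(w,h)\in D\times J$ and $y=(w',h')\in D'\times\R$, and put $q:=4\delta-P$. Then $\widetilde Az=(P\tau(S),q)$, so
$$\langle\widetilde Az-A_0y,z-y\rangle=P\,\tau(S)\cdot(w-w')+(q-h')(h-h')\geq P\,\tau(S)\cdot(w-w')-\frac{(q-h)^2}4.$$
As $|w-w'-8e_1|\leq4$, we have $(1,\lambda(S))\cdot(w-w')\geq8-4\sqrt2>2$. Also $P\geq\delta/2$ for small $\eta$, because $\kappa\geq\delta$ on $J$. Thus the first term on the right is at least $\delta\eta\beta(S)$. On the other hand, by \eqref{sqrt} and \eqref{explicit},
$$q-h=\kappa(S)-P-\tau(S)\cdot w=O\big(\eta\sqrt{\beta(S)}\big).$$
The right-hand side is therefore at least $(\delta\eta-O(\eta^2))\beta(S)$, which is nonnegative for small $\eta$.

\medskip\noindent(iii) The equation is $\dot z=V(z)$. Since $\langle\nabla S,V\rangle=\kappa(S)$, we have $S(z(t))=4\delta-2\delta e^{-t}$, which reaches $3\delta$ at $t=\log2$. By \eqref{explicit}, the horizontal velocity is $O(\eta)$, so the solution stays in $D\times J$ for $0<t<\log 2$. Taking $s=S$ as the parameter, its horizontal component satisfies the affine equation
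$$\frac{dw}{ds}=-\frac{(1+\tau'\cdot w)\,\tau}{1+|\tau|^2}.$$
Hence $w(3\delta)=\zeta+Mw(2\delta)$, where $\zeta=O(\eta)$ and $M$ is the fundamental matrix, from $2\delta$ to $3\delta$, of
$$\xi'=-\frac{(\tau'\cdot\xi)\,\tau}{1+|\tau|^2}.$$
Differentiation shows that this equation preserves $|\xi|^2+(\tau\cdot\xi)^2$. Since $\tau$ vanishes at both endpoints, $M$ is orthogonal. Moreover,
$$M=I-\eta^2\int_J\gamma\,\gamma'^T\,ds+O(\eta^4).$$
For small $\eta$, then, $M=R_\theta$ with $\theta=O(\eta^2)$. Integrating by parts,
$$\sin\theta=M_{21}=-\eta^2\int_J\lambda\beta\beta'\,ds+O(\eta^4)=\frac{\eta^2}{2\delta}\int_J\beta^2\,ds+O(\eta^4).$$
So $0<\theta<\eps$ and $|\zeta|<\eps$ once $\eta$ is small enough.
\end{proof}

\subsection{The operator}

For $m\geq1$ put $\delta_m:=2^{-m}$ and $J_m:=(2\delta_m,3\delta_m)$. These intervals have pairwise disjoint closures. Applying Lemma~\ref{layer} successively to $\delta_1,\delta_2,\ldots$, we obtain $A_m$, $\theta_m$ and $\zeta_m$ with
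$$0<\theta_1<1,\qquad0<\theta_{m+1}<\theta_m/2,\qquad|\zeta_m|<2^{-m}.$$
We also put $\delta_\infty:=0$, $\theta_\infty:=0$ and $\zeta_\infty:=0$. Let
$$E:=\Big(B\times\Big(\R\setminus\bigcup_mJ_m\Big)\Big)\cup(D'\times\R).$$
The sets $E$, $D\times J_1$, $D\times J_2,\ldots$ are pairwise disjoint. Define $\widehat A$ on their union to be $A_0$ on $E$ and $A_m$ on $D\times J_m$.

\begin{lemma}
The map $\widehat A$ is monotone.
\end{lemma}

\begin{proof}
For two points of $E$ this is clear. For two points of the same $D\times J_m$ it follows from Lemma~\ref{layer}(i). For a point of $D\times J_m$ and a point of $E$ it follows from Lemma~\ref{layer}(i) or (ii).

Finally, let $z\in D\times J_m$ and $z'\in D\times J_{m'}$ with $m\neq m'$. The open segment between them contains a point $y$ whose height is an endpoint of $J_m$, and so $y\in E$. Both $z-y$ and $y-z'$ are positive multiples of $z-z'$. By the previous case,
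$$\langle\widehat Az-\widehat Ay,z-z'\rangle\geq0\quad\text{and}\quad\langle\widehat Ay-\widehat Az',z-z'\rangle\geq0,$$
and we add these inequalities.
\end{proof}

Let $A$ be any maximal monotone extension of $\widehat A$.

\subsection{The forcing term}

Fix $2<t_0<t_1<3$ with $t_1-t_0=\log2$. Choose smooth functions $a:[0,5]\to[0,1]$ and $p:[0,5]\to[0,7/2]$ such that:
\begin{itemize}
\item $a=0$ on $[0,1]\cup[4,5]$ and $a=1$ on $[2,3]$;
\item $p=0$ near $0$ and near $5$, $p=7/4$ on $[1,2]$ and $p=7/2$ on $[3,4]$;
\item $p$ is nondecreasing on $[2,3]$, and $p(t)=4-2e^{t_0-t}$ on $[t_0,t_1]$.
\end{itemize}
For $m\in\{1,2,\ldots,\infty\}$ and $t\in[0,5]$ put
$$f_m(t):=\Big(8\dot a(t)e_1+\mathbf 1_{[3,4]}(t)\,\dot a(t)\,\zeta_m,\ \ \delta_m\big(\dot p(t)+p(t)\big)\Big).$$
These functions are smooth and vanish near $0$ and $5$, and $f_m\to f_\infty$ uniformly as $m\to\infty$.

\begin{lemma}\label{cycle}
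If $|w|\leq1$, then the solution of $\dot z+Az\ni f_m$ with $z(0)=(w-8e_1,0)$ satisfies
$$z(5)=(R_{\theta_m}w-8e_1,0),$$
and it stays in $B\times[0,2]$ for $t\in[0,5]$.
\end{lemma}

\begin{proof}
Let $m$ be finite. Put
$$z(t):=\begin{cases}\big(w-8(1-a(t))e_1,\ \delta_mp(t)\big),&t\in[0,t_0],\\[1mm]
\big(R_{\theta_m}w+a(t)\zeta_m-8(1-a(t))e_1,\ \delta_mp(t)\big),&t\in[t_1,5].\end{cases}$$
For $t\in[0,1]\cup[4,5]$ this point lies in $D'\times\R$. For $t\in[1,t_0]\cup[t_1,4]$ its horizontal component lies in $B$ and its height lies in
$$[\tfrac74\delta_m,2\delta_m]\cup[3\delta_m,\tfrac72\delta_m],$$
a set which meets none of the intervals $J_l$. So $z(t)\in E$ at all these times, and differentiation gives $\dot z+A_0z=f_m$.

On $[t_0,t_1]$ we have $f_m=4\delta_me_3$. There we join $z(t_0)=(w,2\delta_m)$ to $z(t_1)=(R_{\theta_m}w+\zeta_m,3\delta_m)$ by the solution from Lemma~\ref{layer}(iii). The resulting Lipschitz curve satisfies $\dot z+\widehat Az=f_m$ almost everywhere, so it is the solution in question.

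If $m=\infty$, the solution is $(w-8(1-a(t))e_1,0)$, which stays in $E$.
\end{proof}

We now decide which layer is to be visited in each interval $[5j,5j+5]$. Put $L_0:=1$. Recursively, choose a multiple $\ell_m$ of $L_{m-1}$ with $\ell_m\geq8\pi/\theta_m$, and put
$$L_m:=2^{m+1}\ell_m,\qquad I_m:=\{0,1,\ldots,\ell_m-1\}+L_m\Z.$$
The set $I_m$ is $L_m$-periodic and has density $2^{-m-1}$. For $j\in\Z$, let $m(j)$ be the least $m$ with $j\in I_m$, and let $m(j):=\infty$ if there is none. Define
$$f(5j+t):=f_{m(j)}(t)\qquad(j\in\Z,\ t\in[0,5]).$$

The function $f$ is smooth. If we replace by $\infty$ all the values $m(j)$ which exceed a given $N$, we obtain a $5L_N$-periodic function, and these functions converge uniformly to $f$ as $N\to\infty$. Hence $f$ is almost periodic.

\subsection{The failure of asymptotic almost periodicity}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Let $u$ be the solution of \eqref{eq} with $u(0)=(e_1-8e_1,0)$. By Lemma~\ref{cycle}, $u$ is bounded, hence so are all solutions, and for $j\geq0$
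$$u(5j)=(R_{\Theta_j}e_1-8e_1,0),\qquad\text{where}\quad\Theta_j:=\sum_{0\leq i<j}\theta_{m(i)}.$$
We show that for all $m<m'$,
\begin{equation}\label{sep}
\sup_{j\geq0}\big|u(5j+5\ell_{m'})-u(5j+5\ell_m)\big|>1.
\end{equation}
Then the translates of $u$ are not precompact, so $u$ is not asymptotically almost periodic.

Put $\Delta_j:=\Theta_{j+\ell_{m'}}-\Theta_{j+\ell_m}$, and let $0\leq j<\ell_m$. Note that $\ell_m$ is a multiple of $L_{m-1}$, while $\ell_{m'}$ is a multiple of $L_m$. There are two cases.
\begin{itemize}
\item If $j\in I_1\cup\cdots\cup I_{m-1}$, then $m(j+\ell_{m'})=m(j)=m(j+\ell_m)$, so $\Delta_{j+1}=\Delta_j$.
\item Otherwise, $m(j+\ell_{m'})=m$, whereas $m(j+\ell_m)>m$ because $\ell_m\leq j+\ell_m<L_m$. So $\Delta_{j+1}-\Delta_j\in[\theta_m/2,\theta_m]$.
\end{itemize}
The densities of the sets $I_l$ sum to $1/2$, so the second case occurs for at least $\ell_m/2$ values of $j$. Thus $\Delta_0,\ldots,\Delta_{\ell_m}$ is nondecreasing, its steps are smaller than $1$, and its total increase is at least $\ell_m\theta_m/4\geq2\pi$. Some $\Delta_j$ is therefore within $1/2$ of an odd multiple of $\pi$. For this $j$, the distance in \eqref{sep} equals $2|\sin(\Delta_j/2)|\geq2\cos(1/4)>1$.
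\end{proof}

\begin{remark}\rm
Taking the product of $A$ with a zero operator gives an example in every Hilbert space of dimension at least three. In view of \cite{Har87}, Haraux's question therefore has a positive answer exactly in dimension at most two. The almost periodic solution promised by Theorem~\ref{thm-ap} may be taken to be the center of the disc, $w=0$. Since $A$ is obtained by maximal extension, we make no claim about its smoothness, and the variant of the question for $C^1$ operators is not decided here.
\end{remark}

\section{Applications}\label{sec:apps}

Let $H$ be a Hilbert space and $\vp:H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. For $A=\partial\vp$ and periodic forcing, Baillon and Haraux \cite{BaiHar77} proved that every bounded solution approaches a periodic one weakly. With Theorem~\ref{thm-ap} supplying a solution to compare with, their energy method extends to almost periodic forcing.

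We use three facts from \cite[Theorem 3.6, Lemma 3.3 and Proposition 2.16]{Bre73}.
\begin{itemize}
\item Every solution $y$ with continuous forcing term $g$ belongs to $H^1_{\rm loc}$ after its initial time, and $g-y'\in\partial\vp(y)$ a.e.
\item (Chain rule.) Let $y\in H^1(I;H)$, and suppose that $\partial\vp(y)$ has a selection in $L^2(I;H)$. Then $\vp(y)$ is absolutely continuous and, for a.e.\ $t$, its derivative equals $\langle\xi,y'(t)\rangle$ for every $\xi\in\partial\vp(y(t))$.
\item For a bounded interval $I$, the convex functional $y\mapsto\int_I\vp(y)$ is lower semicontinuous on $L^2(I;H)$, and its subgradients are the pointwise ones.
\end{itemize}
In particular, a solution $y$ with forcing term $g$ satisfies $\|y'\|^2+\vp(y)'=\langle g,y'\rangle$. So, for smooth compactly supported $\chi$,
\begin{equation}\label{energy}
\int\chi\|y'\|^2=\int\chi\langle g,y'\rangle+\int\chi'\vp(y).
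\end{equation}

\begin{theorem}
Let $A=\partial\vp$ and let $f:\R\to H$ be almost periodic. For every solution $u$ of \eqref{eq} which is bounded on $[0,\infty)$ there is an almost periodic solution $\tilde v$ such that $u(t)-\tilde v(t)\rightharpoonup0$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Let $v(t)=c(f\cdot t)$ be the solution given by Theorem~\ref{thm-ap}. It suffices to show that $v+k$ is a solution whenever $u(t_n)-v(t_n)\rightharpoonup k$ for some $t_n\to\infty$. Indeed, $\|u(t)-v(t)-k\|$ is then nonincreasing for every such $k$. By Opial's argument \cite{Opi67} there is only one such $k$, and we put $\tilde v:=v+k$.

We first bound the derivatives. Fix $x$ in the domain of $\partial\vp$. Integrating $\vp(u)\leq\vp(x)+\langle f-u',u-x\rangle$ shows that the integrals of $\vp(u)$ over unit intervals in $[1,\infty)$ are bounded above. Also, $\vp$ is bounded below on bounded sets. Hence every unit interval in $[1,\infty)$ contains a time at which $\vp(u)$ is below a fixed constant. Integrating $\|u'\|^2+\vp(u)'=\langle f,u'\rangle$ from such times, we get $\sup_{t\geq2}\int_t^{t+1}\|u'\|^2<\infty$. The same holds for $v$.

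Let $f_n,u_n,v_n$ be the translates of $f,u,v$ by $t_n$. Passing to a subsequence, we have $f_n\to g$ and $v_n\to\bar v$ uniformly, where $\bar v(t)=c(g\cdot t)$. We may also assume that $u_n\rightharpoonup\bar u$ and $v_n\rightharpoonup\bar v$ in $H^1_{\rm loc}(\R;H)$. Then $\bar u(0)-\bar v(0)=k$. Put
$$\xi_n:=f_n-u_n'\in\partial\vp(u_n),\qquad\zeta_n:=f_n-v_n'\in\partial\vp(v_n),\qquad\xi:=g-\bar u',\qquad\zeta:=g-\bar v'\in\partial\vp(\bar v).$$

\claim{1} We have $\vp(v_n)\to\vp(\bar v)$ in $L^1_{\rm loc}$ and $\zeta_n\to\zeta$ in $L^2_{\rm loc}$.
\pfclaim
The first assertion follows from $\langle\zeta,v_n-\bar v\rangle\leq\vp(v_n)-\vp(\bar v)\leq\langle\zeta_n,v_n-\bar v\rangle$. By \eqref{energy}, we then have $\int\chi\|v_n'\|^2\to\int\chi\|\bar v'\|^2$ for every test function $\chi$. So the weak convergence of $v_n'$ is strong.
\eoc

\claim{2} We have $\vp(u_n)\rightharpoonup\vp(\bar u)$ in $L^1_{\rm loc}$. Moreover, $\zeta\in\partial\vp(\bar u)$ and $\xi\in\partial\vp(\bar v)$ a.e.
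\pfclaim
The nonnegative functions
$$D_n:=\vp(u_n)-\vp(v_n)-\langle\zeta_n,u_n-v_n\rangle,\qquad D_n^*:=\vp(v_n)-\vp(u_n)-\langle\xi_n,v_n-u_n\rangle$$
have sum $-\frac12(\|u_n-v_n\|^2)'$. Since $\|u(t)-v(t)\|$ converges as $t\to\infty$, both tend to $0$ in $L^1_{\rm loc}$. By Claim 1, it follows that $\vp(u_n)$ converges weakly in $L^1_{\rm loc}$ to
$$\Phi:=\vp(\bar v)+\langle\zeta,\bar u-\bar v\rangle.$$
Weak lower semicontinuity gives $\int_I\vp(\bar u)\leq\int_I\Phi$ on each bounded interval $I$, while $\vp(\bar u)\geq\Phi$ a.e. So $\vp(\bar u)=\Phi$ a.e., and this equality implies $\zeta\in\partial\vp(\bar u)$.

Finally, for $y\in L^2(I;H)$ we have
$$\vp(y)\geq\vp(u_n)+\langle\xi_n,y-u_n\rangle=\vp(v_n)+\langle\xi_n,y-v_n\rangle-D_n^*.$$
Integrating over $I$ and passing to the limit gives $\xi\in\partial\vp(\bar v)$ a.e.
\eoc

The chain rule for $\bar v$ yields $\langle\xi-\zeta,\bar v'\rangle=0$, that is, $\langle\bar u',\bar v'\rangle=\|\bar v'\|^2$. The chain rule for $\bar u$ yields $\vp(\bar u)'=\langle\zeta,\bar u'\rangle$. Passing to the limit in \eqref{energy} for $u_n$, we get for every test function $\chi\geq0$
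$$\int\chi\|\bar u'\|^2\leq\int\chi\langle g,\bar u'\rangle+\int\chi'\vp(\bar u)=\int\chi\langle\bar v',\bar u'\rangle.$$
Together, these give $\int\chi\|\bar u'-\bar v'\|^2\leq0$. Hence $\bar u=\bar v+k$, and $g-\bar v'\in\partial\vp(\bar v+k)$ a.e. So $\bar v+k$ is a solution with forcing term $g$. Translating it by $-t_n$ and using \eqref{contr}, we conclude that $v+k$ is a solution with forcing term $f$.
\end{proof}

Our second application concerns an equation for which bounded solutions are easy to obtain. The damping may vanish on an interval, and the forcing term need not be differentiable.

\begin{corollary}
Let $\mathcal O\subseteq\R^N$ be bounded and open. Let $g:\R\to\R$ be nondecreasing and Lipschitz, with $g(0)=0$ and $\liminf_{|r|\to\infty}g(r)/r>0$. Then, for every almost periodic $f:\R\to L^2(\mathcal O)$, the problem
$$y_{tt}-\Delta y+g(y_t)=f\quad\text{in }\R\times\mathcal O,\qquad y=0\quad\text{on }\R\times\partial\mathcal O$$
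has a solution for which $(y,y_t)$ is almost periodic in $H^1_0(\mathcal O)\times L^2(\mathcal O)$.
\end{corollary}

\begin{proof}
In the energy space, the problem has the form \eqref{eq} with $A(y,z)=(-z,-\Delta y+g(z))$. This is a skew-adjoint operator plus a Lipschitz monotone one, so it is maximal monotone. By Theorem~\ref{thm-ap}, we only need the classical fact that solutions are bounded.

Put $\mathcal E:=\frac12(\|y_t\|^2+\|\nabla y\|^2)$, with norms taken in $L^2(\mathcal O)$. By the hypotheses and Poincar\'e's inequality, there are $\alpha,K>0$ such that
$$\mathcal E'\leq-\alpha\|y_t\|^2+K,\qquad\langle y,y_t\rangle'\leq K\|y_t\|^2-\tfrac12\|\nabla y\|^2+K.$$
For small $\eps>0$, the quantity $\mathcal E_\eps:=\mathcal E+\eps\langle y,y_t\rangle$ is comparable to $\mathcal E$ and satisfies $\mathcal E_\eps'\leq-\alpha'\mathcal E_\eps+K'$ for some $\alpha',K'>0$. Hence $\mathcal E$ is bounded on $[0,\infty)$.
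\end{proof}

This bypasses, and does not answer, the question in \cite{Har15} of whether all bounded solutions of such wave equations are precompact.

\end{document}
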